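\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\Hp}{H_1^{\mathrm{prim}}}
\newcommand{\Hf}{H_1^{\mathrm{fix}}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Irrpr}{Irr^{pr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}}

\title{The primitive homology of finite covers of graphs:\\ multiplicities and torsion}
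\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Farb and Hensel showed that an irreducible representation of the deck group can occur in the primitive homology of a finite regular cover of a graph only if some primitive element fixes a nonzero vector in it. We prove that when the base has rank at least $3$, every such representation occurs with its full multiplicity. This determines the complex primitive homology of every finite cover in these ranks. The statement is false in rank $2$. Its integral form is false in every rank at least $3$ and at every odd prime, because of a further obstruction that comes from the $\SL_2$ character variety in characteristic $p$.
\end{abstract}
{\small\tableofcontents}

\section{Introduction}

Let $X$ be a finite connected graph with $\pi_1(X)=F_n$, $n\ge 2$, and let $Y\to X$ be the regular cover given by a surjection $\phi:F_n\to G$ onto a finite group. By Gasch\"utz's formula,
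\[ H_1(Y;\C)\cong\bigoplus_{V\in\Irr(G)}V^{(n-1)\dim V}\oplus\C_{\mathrm{triv}}. \]
This paper identifies the part of this representation that is spanned by lifts of primitive elements, that is, of members of free bases of $F_n$.

\para{Primitive homology.}
For a finite connected cover $Z\to X$ and a commutative ring $\Lambda$, let $\Hp(Z;\Lambda)\subseteq H_1(Z;\Lambda)$ be the span of the classes $[x^m]$, where $x\in F_n$ is primitive and $x^m\in\pi_1(Z)$. Let $\Irrpr(\phi,G)$ be the set of $V\in\Irr(G)$ in which some primitive element fixes a nonzero vector. The main theorem of Farb and Hensel \cite[Theorem 1.4]{FH} is the inclusion
\begin{equation}\label{eq:FH}
\Hp(Y;\C)\subseteq\bigoplus_{V\in\Irrpr(\phi,G)}V^{(n-1)\dim V}\oplus\C_{\mathrm{triv}}.
\end{equation}
Their proof also shows that each $V\in\Irrpr(\phi,G)$ occurs at least once, and they ask for the multiplicities \cite[Question 1.2]{FH}. They obtain equality in \eqref{eq:FH} when $G$ is abelian, when $\ker\phi$ contains a primitive element, and for certain $2$-step nilpotent $G$.

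Later work has mostly used \eqref{eq:FH} as an obstruction. Malestein and Putman \cite{MP}, who found it independently, constructed covers with $\Irrpr(\phi,G)\ne\Irr(G)$ in every rank; see also \cite{Kl,LRST,Fl}. In the other direction, Boggi, Putman and Salter \cite{BPS} proved that the rational homology of a cover of a surface is spanned by lifts of loops lying in pairs of pants. Their theorem is an ingredient in our main result.

\begin{theorem}[{\bf Multiplicities in primitive homology}]\label{thm:main}
Let $n\ge3$. For every finite group $G$ and every surjection $\phi:F_n\to G$,
\[ \Hp(Y;\C)=\bigoplus_{V\in\Irrpr(\phi,G)}V^{(n-1)\dim V}\oplus\C_{\mathrm{triv}}. \]
In particular, $\Hp(Y;\C)=H_1(Y;\C)$ if and only if $\Irrpr(\phi,G)=\Irr(G)$.
\end{theorem}

We prove this in \S\ref{sec:main}.

\para{Nonregular and nilpotent covers.}
Two consequences are derived in \S\ref{sec:cor}. Part (i) of the first answers \cite[Question 2.5]{FH}.

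\begin{corollary}[{\bf Nonregular covers}]\label{cor:nonreg}
Let $n\ge3$.
\begin{enumerate}
\item[(i)] If a primitive loop has a closed lift of degree one to a finite connected cover $Z\to X$, then $\Hp(Z;\C)=H_1(Z;\C)$.
\item[(ii)] The least degree of a connected cover $Z\to X$ with $\Hp(Z;\C)\ne H_1(Z;\C)$ lies between $2^n$ and $n4^n$.
\end{enumerate}
\end{corollary}

The second removes the hypotheses on the parity of $n$ and on the center of $G$ from \cite[Theorem 1.6]{FH}, and extends it to every nilpotency class.

\begin{corollary}[{\bf Nilpotent covers}]\label{cor:nilp}
For every $c$ there is $n(c)$ such that $\Hp(Y;\C)=H_1(Y;\C)$ whenever $G$ is nilpotent of class at most $c$ and $n\ge n(c)$. One can take $n(2)=3$.
\end{corollary}

\para{Rank two.}
The bound $n\ge 3$ in Theorem~\ref{thm:main} is optimal. In the rank $2$ examples of \cite{FH}, a whole isotypic component is shown to be missing from primitive homology. In \S\ref{sec:two} we show that a component can also be partly missing.

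\begin{theorem}[{\bf Strict inclusion in rank two}]\label{thm:two}
There are a surjection $\phi:F_2\to G$ onto a finite group and an $8$-dimensional $V\in\Irrpr(\phi,G)$ whose multiplicity in $\Hp(Y;\C)$ is at most $7$. Thus Theorem~\ref{thm:main} and Corollary~\ref{cor:nonreg}(i) fail for $n=2$.
\end{theorem}

\para{Integer coefficients.}
The obstruction \eqref{eq:FH} makes sense over any ring. Since $\phi(x)$ fixes $[x^m]$, we have
\[ \Hp(Y;\Lambda)\subseteq\Hf(Y;\Lambda):=\sum_{x\text{ primitive}}H_1(Y;\Lambda)^{\phi(x)}. \]
For $\Lambda=\C$ this is exactly \eqref{eq:FH}. So Theorem~\ref{thm:main} says that $\Hp(Y;\Z)$ has finite index in $\Hf(Y;\Z)$ when $n\ge3$. The strongest possible converse to the theorem of Farb and Hensel would be that this index is always $1$. We disprove this in \S\ref{sec:int}.

\begin{theorem}[{\bf An obstruction modulo \boldmath$p$}]\label{thm:int}
For every $n\ge3$ and every odd prime $p$ there are a surjection $\phi:F_n\to G$ onto a finite solvable group and a primitive element whose image $g\in G$ has order $8$, with the following properties.
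\begin{enumerate}
\item[(i)] Some class in $H_1(Y;\Z)$ is fixed by $g$, but its reduction modulo $p$ does not lie in $\Hp(Y;\F_p)$. In particular $p$ divides $[\Hf(Y;\Z):\Hp(Y;\Z)]$.
\item[(ii)] A primitive loop lifts with degree one to $Z=Y/\langle g\rangle$, and the index of $\Hp(Z;\Z)$ in $H_1(Z;\Z)$ is finite and divisible by $p$.
\end{enumerate}
\end{theorem}

We do not treat $p=2$. Also, $p$ divides $|G|$ in our examples, and we have not been able to settle the following.

\begin{question}
For $n\ge3$, is $[\Hf(Y;\Z):\Hp(Y;\Z)]$ divisible only by primes dividing $|G|$?
\end{question}

\section{Multiplicities in $\Hp$}\label{sec:main}

Put $R=\ker\phi=\pi_1(Y)$. Fix $V\in\Irr(G)$ with an invariant Hermitian inner product, and let $F_n$ act on $V$ through $\phi$. Write $V^x$ for the fixed space of $x$, so that $(x-1)V=(V^x)^\perp$.

A \emph{cocycle} is a map $c:F_n\to V$ with $c(xy)=c(x)+xc(y)$. Its values on a free basis can be prescribed freely. Since $G$ is finite, restriction to $R$ is an isomorphism
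\[ H^1(F_n;V)\cong\Hom_G(H_1(Y;\C),V). \]
If $m\ge1$ and $x^m\in R$, then $c(x^m)=(1+x+\dots+x^{m-1})c(x)$ is $m$ times the orthogonal projection of $c(x)$ to $V^x$. The cocycles that annihilate $\Hp(Y;\C)$ therefore form the vector space
\[ \cU=\{c: c(x)\perp V^x\text{ for all primitive }x\}. \]
Equivalently, $c\in\cU$ if and only if $c$ restricts to zero in $H^1(\langle x\rangle;V)$ for every primitive $x$.

We must show that the elements of $\cU$ vanish on $R$ when $V\in\Irrpr(\phi,G)$. The main work is to prove this inside free factors of rank two.

\begin{proposition}\label{prop:key}
Let $n\ge3$ and $V\in\Irrpr(\phi,G)$. Then every $c\in\cU$ vanishes on $R\cap H$ for every free factor $H<F_n$ of rank two.
\end{proposition}

The automorphisms in Step 1 below are of the kind used in \cite{GL,FH2}.

\begin{proof}
If $a,b$ are distinct members of a free basis, let
\[ T(a,b)=\operatorname{span}\{c(r): c\in\cU,\ r\in R\cap\langle a,b\rangle\}\subseteq V. \]
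This subspace is invariant under $\langle a,b\rangle$, because $c(hrh^{-1})=hc(r)$. We will twice use the following consequence of $\|xv-v\|^2=-2\operatorname{Re}\langle(x-1)v,v\rangle$:
\begin{equation}\label{eq:pos}
\langle(x-1)v,v\rangle=0\quad\Longrightarrow\quad xv=v.
\end{equation}
In Steps 1--3, $a,b,z$ are any three distinct members of any free basis.

\para{Step 1 (Producing cocycles):}
For $t\in T(b,z)$, let $c_t$ be the cocycle with value $t$ on $a$ and $0$ on the other basis elements. We claim that $c_t\in\cU$. In particular,
\begin{equation}\label{eq:perp}
T(b,z)\perp V^a.
\end{equation}
By linearity we may assume that $t=c(r)$ with $c\in\cU$ and $r\in R\cap\langle b,z\rangle$. Let $\alpha$ be the automorphism that sends $a$ to $ra$ and fixes the other basis elements. It permutes the primitive elements and satisfies $\phi\circ\alpha=\phi$. Hence $c\circ\alpha\in\cU$, and $c_t=c\circ\alpha-c$.

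\para{Step 2 (Comparing two factors):}
We claim that
\begin{equation}\label{eq:incl}
(z-1)T(b,z)\subseteq T(a,z).
\end{equation}
Let $t$ belong to the left side, so that $t\in T(b,z)$ and $t\perp V^z$. Let $\pi$ be the orthogonal projection onto $T(a,z)^\perp$. It commutes with $a$ and $z$.

Since $c_t\in\cU$, the cocycle $\pi\circ c_t$ on $\langle a,z\rangle$ vanishes on $R\cap\langle a,z\rangle$. It thus factors through a finite group and is a coboundary. So there is $v\in T(a,z)^\perp$ with
\[ (a-1)v=\pi t,\qquad (z-1)v=0. \]
Then $\langle(a-1)v,v\rangle=\langle t,v\rangle=0$, as $v\in V^z$. By \eqref{eq:pos} we get $\pi t=0$, which proves \eqref{eq:incl}.

\para{Step 3 (No fixed vectors):}
We claim that $T(b,z)\cap V^z=0$. Applying \eqref{eq:incl} and \eqref{eq:perp} with the letters permuted gives
\[ (b-1)T(b,z)\subseteq T(a,b)\perp V^z. \]
So any $v\in T(b,z)\cap V^z$ satisfies $\langle(b-1)v,v\rangle=0$, and is fixed by $b$ as well. For $c\in\cU$, the map $h\mapsto\langle c(h),v\rangle$ is then a homomorphism $\langle b,z\rangle\to\C$. It vanishes on $b$ and $z$ by the definition of $\cU$, so it is zero. Therefore $v\perp T(b,z)$, and $v=0$.

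\para{Step 4 (Conclusion):}
By Step 3, $z-1$ is invertible on $T(b,z)$. Thus \eqref{eq:incl} reads $T(b,z)\subseteq T(a,z)$, and by symmetry these spaces are equal. For a free basis $a_1,\dots,a_n$, all the $T(a_i,a_j)$ consequently equal a single subspace $T$, which is invariant under $F_n$.

Permuting or inverting basis elements does not change $T$. Neither does replacing $a_2$ by $a_1a_2$, since this preserves $\langle a_1,a_2\rangle$. So $T$ is the same for all free bases. By Step 3, no primitive element fixes a nonzero vector of $T$. As $V\in\Irrpr(\phi,G)$, we have $T\ne V$. Irreducibility gives $T=0$.
\end{proof}

To pass from rank two factors to all of $R$, we use the following result.

\begin{theorem}[{\cite[Theorem D$'$]{BPS}}]\label{thm:BPS}
Let $\widetilde\Sigma\to\Sigma$ be a finite branched cover of closed oriented surfaces. Let $\mathcal P$ be a collection of disjoint simple closed curves that avoid the branch points and cut $\Sigma$ into disks with one branch point and pairs of pants with none. Then $H_1(\widetilde\Sigma;\Q)$ is spanned by cycles whose projections miss $\mathcal P$, together with components of preimages of simple closed curves that avoid the branch points.
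\end{theorem}

\begin{lemma}\label{lem:span}
$H_1(Y;\C)$ is spanned by the classes of elements of $R$ lying in free factors of rank two.
\end{lemma}

\begin{proof}
The span in question contains $\Hp(Y;\C)$. If $R$ contains a primitive element, this is all of $H_1(Y;\C)$ by \cite[Lemma 2.4]{FH}.

Otherwise, view $F_n$ as the fundamental group of a sphere with $n+1$ punctures, encircled by $a_1,\dots,a_n$ and $a_1\cdots a_n$. Every simple closed curve on this surface is trivial or primitive. Filling in the punctures gives a cover of the sphere branched over all $n+1$ points. In the homology of the cover, the filling kills only the span of the loops around the punctures, which lies in $\Hp(Y;\C)$.

Apply Theorem~\ref{thm:BPS} to the curves $a_i$ and $a_1\cdots a_i$. The pairs of pants have fundamental groups $\langle a_1\cdots a_i,a_{i+1}\rangle$, and these are free factors of rank two.
\end{proof}

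\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $V\in\Irrpr(\phi,G)$. By Proposition~\ref{prop:key} and Lemma~\ref{lem:span}, every $c\in\cU$ vanishes on $R$. Hence $V$ does not occur in $H_1(Y;\C)/\Hp(Y;\C)$, so its whole isotypic component lies in $\Hp(Y;\C)$. The reverse inclusion is \eqref{eq:FH}.
\end{proof}

\section{Nonregular and nilpotent covers}\label{sec:cor}

\subsection{Nonregular covers}

Let $K\le G$ and $Z=Y/K$, and let $\Lambda$ be a field in which $|K|$ is invertible. The projection identifies $H_1(Z;\Lambda)$ with the coinvariants $H_1(Y;\Lambda)_K$. If $x^m\in\pi_1(Z)$ then $x^{m|K|}\in R$, so $\Hp(Y;\Lambda)$ maps onto $\Hp(Z;\Lambda)$. Thus
\begin{equation}\label{eq:coinv}
H_1(Z;\Lambda)/\Hp(Z;\Lambda)\cong\big(H_1(Y;\Lambda)/\Hp(Y;\Lambda)\big)_K.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:nonreg}]
For (i), write $Z=Y/K$ with $Y$ regular and with $\phi(x)\in K$ for some primitive $x$. By Theorem~\ref{thm:main}, $x$ fixes no nonzero vector of $H_1(Y;\C)/\Hp(Y;\C)$. So the right side of \eqref{eq:coinv} vanishes.

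For the lower bound in (ii), suppose that $\pi_1(Z)$ has index less than $2^n$. Two distinct words $u,v$ of the form $a_1^{e_1}\cdots a_n^{e_n}$, with $e_i\in\{0,1\}$, then satisfy $u^{-1}v\in\pi_1(Z)$. Some letter occurs exactly once in $u^{-1}v$, so this element is primitive and (i) applies.

For the upper bound we arrange, as in \cite{MP}, that every primitive element has a power equal to one fixed deck transformation. Let $P_m$ be the product of $\lfloor m/2\rfloor$ quaternion groups $Q_8$, with an extra factor $\Z/4$ if $m$ is odd. It is a central extension
\[ 1\to\F_2^{\lceil m/2\rceil}\to P_m\to\F_2^m\to1 \]
in which every element with nonzero image has nontrivial square.

Put $m_i=\lceil n/2^i\rceil$ and $S_0=F_n$, and let $\psi_0:S_0\to\F_2^n$ be the mod $2$ abelianization. Given $\psi_i:S_i\to\F_2^{m_i}$, lift it to $P_{m_i}$, which is possible as $S_i$ is free. Let $\psi_{i+1}$ be the restriction of this lift to $S_{i+1}=\ker\psi_i$. By induction, $x^{2^i}\in S_i\setminus S_{i+1}$ for every primitive $x$.

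For $r=\lceil\log_2n\rceil$ we have $m_r=1$, so $S_{r+1}$ has index $2$ in $S_r$. Let $Z$ be the cover with fundamental group $S_{r+1}$. The involution in $S_r/S_{r+1}$ acts nontrivially on $H_1(Z;\C)$. It fixes $\Hp(Z;\C)$ pointwise, since it is represented by a power of each primitive element. Finally, $m_i\le1+(n-1)/2^i$, so $Z$ has degree at most $2^{m_0+\dots+m_r}\le2^{r+2n-2}\le n4^n$.
\end{proof}

\subsection{Nilpotent covers}

We use Brauer's theorem \cite{Br} (see \cite{Wo} for explicit bounds). Given $s$ and $c$, there is $M$ such that, for every prime $\ell$, any $s$ forms over $\Q_\ell$ of degrees between $1$ and $c$ in at least $M$ variables have a common nontrivial zero.

\begin{proof}[Proof of Corollary~\ref{cor:nilp}]
By Theorem~\ref{thm:main} it is enough to show that $\Irrpr(\phi,G)=\Irr(G)$. For $c\le2$ and $n\ge3$ this is \cite[Propositions 3.1 and 3.3]{FH}. We extend their argument by induction on $c$.

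Let $V\in\Irr(G)$ and $r=n(c-1)$. The $c$-fold commutators act on $V$ by scalars, and so define a multilinear form $B:(\Z^n)^c\to\Z/m$ for some $m$. Lift $B$ to an integral form.

For $n$ large in terms of $r$ and $c$, this form vanishes identically on an $r$-dimensional subspace of $\Q_\ell^n$, for every prime $\ell$. Indeed, choose the basis vectors one at a time, each in a complement to the span of the earlier ones. Each is subject to at most $r^c$ homogeneous equations of degree at most $c$, so Brauer's theorem applies.

Such a subspace is spanned by the first $r$ columns of a matrix in $\SL_n(\Z_\ell)$. The maps $\SL_n(\Z)\to\SL_n(\Z/m)$ and $\operatorname{Aut}(F_n)\to\GL_n(\Z)$ are onto, so $B$ vanishes modulo $m$ on the abelianization of a free factor $H$ of rank $r$. The image of $H$ in $\GL(V)$ has class at most $c-1$. By induction, a primitive element of $H$, and hence of $F_n$, fixes a nonzero vector of $V$.
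\end{proof}

\section{A rank $2$ example}\label{sec:two}

The example is built by filling in one puncture of a four-punctured sphere. The same device underlies Markovi\'c's genus two counterexample to the Putman--Wieland conjecture \cite{Ma}, which builds on \cite{BT}.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We first describe the surfaces involved, then the representation, and last a cohomology class that annihilates primitive homology.

\para{Step 1 (The surfaces):}
Identify $F_2$ with the fundamental group of $T=(\R^2\setminus\Z^2)/\Z^2$. Let $T'=(\R^2\setminus\Z^2)/2\Z^2$ and $S=\pi_1(T')$. The group $F_2/S$ permutes the four punctures of $T'$ simply transitively. The quotient $\Sigma=T'/\{\pm1\}$ is a four-punctured sphere.

Fill in the puncture of $\Sigma$ that comes from the origin. The resulting surface has fundamental group $\Delta=\langle\gamma_1,\gamma_2,\gamma_3\mid\gamma_1\gamma_2\gamma_3=1\rangle$, with $\gamma_i$ peripheral. The induced map $q:S\to\Delta$ is onto, because $S$ has index two in $\pi_1(\Sigma)$ and does not contain the loop that was killed.

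Each primitive element of $F_2$ is freely homotopic to a closed straight line in $T$. Each component of its preimage in $T'$ maps homeomorphically to a curve in $\Sigma$ that separates the punctures into two pairs. This is clear for a horizontal line, and follows in general from the action of $\SL_2(\Z)$. Hence $q$ sends every such component to a conjugate of some $\gamma_i^{\pm1}$. The slopes $0,1,\infty$ give all three values of $i$.

\para{Step 2 (The representation):}
Let $\zeta=e^{2\pi i/3}$, and let $\Delta$ act on $W=\C^2$ by
\[ \gamma_1\mapsto\begin{pmatrix}1&0\\0&\zeta\end{pmatrix},\qquad
\gamma_2\mapsto\begin{pmatrix}0&1\\ \zeta&0\end{pmatrix}. \]
This action is irreducible with finite image, and both $\gamma_2^2$ and $\gamma_3^2$ act as the scalar $\zeta$.

The monodromies of $q^*W$ around the punctures of $T'$ are conjugate to $1,\gamma_1^2,\gamma_2^2,\gamma_3^2$, and exactly one of these is trivial. So the four conjugates of $q^*W$ under $F_2/S$ are pairwise nonisomorphic. By Mackey's criterion, $V=\operatorname{Ind}_S^{F_2}q^*W$ is irreducible of dimension $8$. Let $G$ be the image of $F_2$ in $\GL(V)$.

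For $x\in F_2$ primitive, Shapiro's lemma and Mackey's formula give isomorphisms
\[ H^j(F_2;V)\cong H^j(S;q^*W),\qquad
H^j(\langle x\rangle;V)\cong\bigoplus_{\tilde x}H^j(\langle\tilde x\rangle;q^*W), \]
compatible with restriction, where $\tilde x$ runs over the components of the preimage of $x$ in $T'$. Since $\gamma_1$ fixes a nonzero vector of $W$, the case $j=0$ shows that $V^x\neq0$ for some primitive $x$. Thus $V\in\Irrpr(\phi,G)$.

\para{Step 3 (The cohomology class):}
We have $\dim H^1(\Delta;W)=2$, while the spaces $H^1(\langle\gamma_i\rangle;W)$ have dimensions $1,0,0$. So some nonzero class in $H^1(\Delta;W)$ restricts to zero on every $\langle\gamma_i\rangle$. Its pullback to $S$ is nonzero, as $q$ is onto. By Steps 1 and 2, it gives a nonzero class in $H^1(F_2;V)$ that restricts to zero on every primitive element.

By the discussion at the start of \S\ref{sec:main}, $V$ occurs in $H_1(Y;\C)/\Hp(Y;\C)$. Its multiplicity in $H_1(Y;\C)$ is $8$, so its multiplicity in $\Hp(Y;\C)$ is at most $7$. If $x$ is primitive with $V^x\neq0$, then \eqref{eq:coinv} shows that Corollary~\ref{cor:nonreg}(i) fails for $Y/\langle\phi(x)\rangle$.
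\end{proof}

\section{The case of integer coefficients}\label{sec:int}

Fix $n\ge3$, an odd prime $p$ and a free basis $a_1,\dots,a_n$. Put $k=\overline{\F}_p$ and $N=3n-3$.

The volume form on the $\SL_2$ character variety of $F_n$ is preserved up to sign by $\operatorname{Aut}(F_n)$. We show that an antiderivative of it is preserved as well, modulo exact forms. In characteristic $p$ this restricts the Taylor series of the trace of a primitive element, and we turn that restriction into a cover. The invariant is an algebraic version of the flux of a volume-preserving map, detected by the Cartier operator. Invariants of this kind have been used for polynomial automorphism groups; see \cite{BS}.

\subsection{An invariant differential form}

Say that a tuple $(A_1,\dots,A_n)$ in $\SL_2$ is in \emph{normal form} if
\[ A_1=\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix},\qquad
A_j=\begin{pmatrix}u_j&(u_jv_j-1)/w_j\\ w_j&v_j\end{pmatrix}\quad(j\ge2),\qquad w_2=1. \]
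There are $N$ parameters. Regard them as independent variables, and let $L$ be a separable closure of the field they generate over $k$. Define $\rho:F_n\to\SL_2(L)$ by $\rho(a_j)=A_j$. All differential forms below belong to $\Omega^\bullet_{L/k}$, and $\sim$ denotes equality modulo exact forms.

For a matrix $A$ with diagonal entries $u,v$ and lower left entry $w\ne0$, put
\[ \beta(A)=(u+v)\,\frac{dw}{w}\wedge du,\qquad
\omega(A)=d\beta(A)=du\wedge dv\wedge\frac{dw}{w}. \]
To a tuple in normal form over $L$ we attach the $(N-1)$-form
\[ \eta=\alpha\wedge\omega(A_3)\wedge\dots\wedge\omega(A_n),\qquad\text{where}\quad
\alpha=(\lambda-\lambda^{-1})^2\,\frac{d\lambda}{\lambda}\wedge u_2\,dv_2. \]

\begin{proposition}\label{prop:flux}
For every free basis $x_1,\dots,x_n$, the tuple $(\rho(x_1),\dots,\rho(x_n))$ is conjugate under $\GL_2(L)$ to a tuple in normal form whose attached form $\eta'$ satisfies $\eta'\sim\pm\eta$.
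\end{proposition}

\begin{proof}
If $\eta'\sim\pm\eta$ then $d\eta'=\pm d\eta\ne0$. The new parameters then have independent differentials, so they are again a separating transcendence basis of $L/k$. We may therefore argue one move at a time. By Nielsen's theorem, the following four kinds of move suffice.

\para{Move 1 (Replacing $A_2$ by $A_1A_2$):}
After a diagonal conjugation, the parameters $u_2,v_2$ become $\lambda u_2,\lambda^{-1}v_2$, and $w_j$ becomes $\lambda w_j$ for $j\ge3$. Since $\eta$ has the factor $d\lambda$, we get $\eta'=\eta$.

\para{Move 2 (Inverting $A_2$):}
This exchanges $u_2$ with $v_2$ and replaces $w_j$ by $-w_j$ for $j\ge3$. We have $u_2\,dv_2+v_2\,du_2=d(u_2v_2)$, and the other factors of $\eta$ are closed. So $\eta'\sim-\eta$.

\para{Move 3 (Permuting $A_2,\dots,A_n$):}
A permutation of $A_3,\dots,A_n$ changes $\eta$ at most by a sign. Exchanging $A_2$ and $A_3$ exchanges $(u_2,v_2)$ with $(u_3,v_3)$, inverts $w_3$, and divides $w_j$ by $w_3$ for $j\ge4$. This changes $\bigwedge_{j\ge3}dw_j/w_j$ by a sign. The identity
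\[ d(u_2\,dv_2\wedge u_3\,dv_3)=du_2\wedge dv_2\wedge u_3\,dv_3-u_2\,dv_2\wedge du_3\wedge dv_3 \]
then gives $\eta'\sim\pm\eta$.

\para{Move 4 (Exchanging $A_1$ and $A_2$):}
A direct computation gives
\[ \theta:=d\alpha=d\tr(A_1)\wedge d\tr(A_2)\wedge d\tr(A_1A_2). \]
For any matrices $C_3,\dots,C_n$ with nonzero lower left entries, the Leibniz rule gives
\begin{equation}\label{eq:Xi}
\Xi(C_3,\dots,C_n):=\theta\wedge\beta(C_3)\wedge\bigwedge_{j\ge4}\omega(C_j)\ \sim\ -\alpha\wedge\bigwedge_{j\ge3}\omega(C_j).
\end{equation}
In particular $\eta\sim-\Xi(A_3,\dots,A_n)$.

Let $L_0$ be the separable closure of $k(\lambda,u_2,v_2)$ in $L$. The matrix $A_2$ has distinct eigenvalues and shares no eigenvector with $A_1$. So some $P\in\GL_2(L_0)$ conjugates $(A_2,A_1)$ into normal form. For $j\ge3$ the matrix $A_j$ has no eigenvector defined over $L_0$, so all its $\GL_2(L_0)$-conjugates have nonzero lower left entry. The exchange replaces $\theta$ by $-\theta$, and hence
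\[ \eta'\sim\Xi(PA_3P^{-1},\dots,PA_nP^{-1}). \]

It remains to check that simultaneous conjugation by $\GL_2(L_0)$ preserves $\Xi$ modulo exact forms. It suffices to do so for generators. Upper unipotent and diagonal matrices act on $(u,v,w)$ by
\[ (u,v,w)\mapsto(u+sw,v-sw,w)\qquad\text{and}\qquad(u,v,w)\mapsto(u,v,sw), \]
with $s\in L_0$. These substitutions change $\beta$ and $\omega$ only by multiples of $ds$, and $\theta\wedge ds=0$. So they fix $\Xi$. The matrix $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ acts by $(u,v,w)\mapsto(v,u,(uv-1)/w)$. This fixes $\omega$, and so fixes the right side of \eqref{eq:Xi}.
\end{proof}

\subsection{Traces of primitive elements}

Let $\zeta\in k$ be a primitive eighth root of unity. We expand $\rho$ around the point $\lambda=\zeta$, $u_j=v_j=0$, $w_j=1$. There it specializes to the representation
\[ \rho_0(a_1)=\begin{pmatrix}\zeta&0\\0&\zeta^{-1}\end{pmatrix},\qquad
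\rho_0(a_j)=\begin{pmatrix}0&-1\\1&0\end{pmatrix}\quad(j\ge2), \]
whose image is the generalized quaternion group of order $16$. Each of its elements other than $\pm1$ has distinct eigenvalues.

Take local coordinates $s_1=\lambda-\zeta$ and $s_2=u_2$, and let $s_3,\dots,s_N$ be the remaining $u_j$, the $v_j$, and the $w_j-1$ with $j\ge3$. The entries of $\rho$ lie in the local ring $\cO$ of $k[s_1,\dots,s_N]$ at the origin. Put
\[ \mathcal B=\cO/(s_1^p,\dots,s_N^p),\qquad \mathcal A=\mathcal B/(s_1),\qquad \sigma=(s_2\cdots s_N)^{p-1}. \]
Let $\fm$ be the maximal ideal of $\mathcal A$. Every element of $\fm$ has zero $p$-th power, and the last nonzero power of $\fm$ is the line $k\sigma$.

\begin{lemma}\label{lem:smooth}
Let $x$ be primitive. If $\rho_0(x)\ne\pm1$, then $\tr\rho(x)$ has nonzero differential at the origin. If $\rho_0(x)=\pm1$, then the differential of $\rho(x)$ at the origin maps onto $\mathfrak{sl}_2(k)$.
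\end{lemma}

\begin{proof}
Since $x$ belongs to a free basis, every lift of $\rho_0(x)$ to $\SL_2(k[\varepsilon]/\varepsilon^2)$ extends to a lift of $\rho_0$. That lift can be put in normal form by conjugating with a matrix congruent to $1$ modulo $\varepsilon$: first diagonalize $A_1$, then rescale $w_2$. Such a conjugation preserves traces and fixes every lift of $\pm1$. Both statements follow.
\end{proof}

\begin{lemma}[{\bf Trace obstruction}]\label{lem:trace}
Let $x$ be primitive with $\rho_0(x)\ne\pm1$, and let $f=\tr\rho(x)-\tr\rho_0(x)$. If the image of $f$ in $\mathcal A$ is $\gamma\sigma$ with $\gamma\in k$, then $\gamma=0$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:flux} to a basis with $x_1=x$. The form $\eta'$ has the factor $d\lambda'$, and $\tr\rho(x)=\lambda'+\lambda'^{-1}$, so $df\wedge\eta'=0$. As $f^{p-1}df$ is closed, it follows that the form
\[ f^{p-1}df\wedge\eta=\pm\,\nu f^{p-1}Df\;ds_1\wedge\dots\wedge ds_N \]
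is exact. Here $D=s_2\,\partial/\partial s_2$, and $\nu=(\lambda-\lambda^{-1})^2/(\lambda w_3\cdots w_n)$ is a unit of $\cO$.

Every $y\in L$ is uniquely a sum $\sum_e y_e^p\,s^e$ over $e\in\{0,\dots,p-1\}^N$, with $y_e\in L$. If $y\in\cO$, then all $y_e\in\cO$. If $y\,ds_1\wedge\dots\wedge ds_N$ is exact, then $y$ is a sum of partial derivatives, so $y_{(p-1,\dots,p-1)}=0$. We conclude that the coefficient of $s_1^{p-1}\sigma$ in the image of $\nu f^{p-1}Df$ in $\mathcal B$ is zero.

We now compute this coefficient. The derivation $D$ acts on $\mathcal B$, and there we can write $f=bs_1+\gamma\sigma$ with $b\in\mathcal B$. By Lemma~\ref{lem:smooth}, $b(0)\ne0$. Since $\sigma^2=0$ and $D\sigma=-\sigma$,
\[ f^{p-1}=(bs_1)^{p-1}-\gamma\sigma(bs_1)^{p-2},\qquad Df=s_1Db-\gamma\sigma. \]
Also $s_1^p=0$, and $\sigma Db=0$ because $s_2$ divides $Db$. Therefore
\[ \nu f^{p-1}Df=-\gamma\,\nu(0)\,b(0)^{p-1}\,s_1^{p-1}\sigma, \]
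and so $\gamma=0$.
\end{proof}

\subsection{The cover}

Let $\bar\rho:F_n\to\SL_2(\mathcal A)$ be the reduction of $\rho$, and let $\phi:F_n\to G$ be its further reduction onto a subgroup $G\le\SL_2(\mathcal A/k\sigma)$. All entries are defined over the finite field $\F_p(\zeta)$, so $G$ is finite. It has a normal $p$-subgroup of index $16$, so it is solvable. The element $g=\phi(a_1)$ has order $8$.

For $r\in R=\ker\phi$, write $\bar\rho(r)=1+\sigma\psi(r)$. This defines a homomorphism
\[ \psi:H_1(Y;\Z)\to\mathfrak{sl}_2(k). \]
It factors through $H_1(Y;\F_p)$, and it is equivariant when $G$ acts on $\mathfrak{sl}_2(k)$ by conjugation through $\rho_0$.

\begin{lemma}\label{lem:kills}
The map $\psi$ vanishes on $\Hp(Y;\Z)$.
\end{lemma}

\begin{proof}
Let $x$ be primitive and let $x^m\in R$ with $m\ge1$. We show that $\bar\rho(x)^m=1$.

Suppose first that $\rho_0(x)$ has distinct eigenvalues $\mu_0^{\pm1}$. Then $\bar\rho(x)$ is diagonalizable over $\mathcal A$, with eigenvalues $\mu^{\pm1}$, where $\mu=\mu_0(1+\delta)$ and $\delta\in\fm$. The hypothesis says that $\mu_0^m=1$ and $(1+\delta)^m\in1+k\sigma$. If $p\mid m$ we are done, since $\delta^p=0$. Otherwise $(1+\delta)^m-1$ is a unit multiple of $\delta$, so $\delta\in k\sigma$. Now
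\[ \tr\bar\rho(x)-\tr\rho_0(x)=(\mu_0-\mu^{-1})\,\delta \]
is also a unit multiple of $\delta$. Lemma~\ref{lem:trace} gives $\delta=0$.

Suppose next that $\rho_0(x)=\epsilon\in\{\pm1\}$, so that $\epsilon^m=1$. Write $M=\epsilon\bar\rho(x)=t+C$, with $t\in1+\fm$ scalar and $C$ traceless with entries in $\fm$. Then $C^2$ is the scalar $Q=-\det C$, and
\[ M^p=1+Q^{(p-1)/2}C,\qquad M^{p^2}=1. \]
It suffices to show that $M^p\ne1$ modulo $\sigma$, for then $p^2\mid m$.

Let $C_1$ be the linear part of $C$. By Lemma~\ref{lem:smooth}, it is a linear map of rank at least two from the hyperplane $s_1=0$ to $\mathfrak{sl}_2(k)$. The determinant is a nondegenerate ternary quadratic form on $\mathfrak{sl}_2(k)$, so it vanishes on no plane. Thus $Q_2=-\det C_1\neq0$.

The entries of $C_1$ span a space of dimension at least two, so we can choose a nonzero entry $\ell$ such that $Q_2$ is not a multiple of $\ell^2$. Then $Q_2^{(p-1)/2}\ell$ is a form of degree $p$ that is not the $p$-th power of a linear form. It is therefore nonzero in $\mathcal A$. It is the leading term of an entry of $M^p-1$, and $\sigma$ has degree $(p-1)(3n-4)>p$. Hence $M^p\ne1$ modulo $\sigma$.
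\end{proof}

\begin{lemma}\label{lem:nonzero}
Some matrix in the image of $\psi$ has nonzero diagonal part.
\end{lemma}

\begin{proof}
Let $\mathsf e,\mathsf f,\mathsf h$ be the standard basis of $\mathfrak{sl}_2(k)$, with $\mathsf h$ diagonal. For $d\ge1$, let $\fl_d\subseteq(\fm^d/\fm^{d+1})\otimes\mathfrak{sl}_2(k)$ be the $k$-span of the classes of $M-1$, where $M\in\bar\rho(F_n)$ is congruent to $1$ modulo $\fm^d$. Taking group commutators shows that $[\fl_1,\fl_d]\subseteq\fl_{d+1}$. Conjugation by $A_1$ has distinct eigenvalues on $\mathsf e,\mathsf f,\mathsf h$, so $\fl_1$ contains the three components of each of its elements.

The group $\bar\rho(F_n)$ contains $A_1^4=-1$. For $j\ge2$ and $M=A_j$ or $M=A_1A_j$, it therefore contains $-M^2=1-(\tr M)M$. These two matrices $M$ are antidiagonal modulo $\fm$, with traces $u_j+v_j$ and $\zeta u_j+\zeta^{-1}v_j$. It follows that
\[ u_j\mathsf e,\ v_j\mathsf e,\ u_j\mathsf f,\ v_j\mathsf f\in\fl_1. \]
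For $j\ge3$, the matrix $A_jA_2^{-1}$ is congruent to $1$ modulo $\fm$, and its lower right entry is $w_j$ modulo $\fm^2$. So $(w_j-1)\mathsf h\in\fl_1$.

We build the monomial $\sigma$ one linear factor at a time, using $[\mathsf h,\mathsf e]=2\mathsf e$ and $[\mathsf e,\mathsf f]=\mathsf h$. Start from $u_2\mathsf e$. Bracket with the elements $(w_j-1)\mathsf h$ to collect all the factors $w_j-1$. Then collect the remaining factors $u_j,v_j$ by bracketing alternately with multiples of $\mathsf f$ and of $\mathsf e$. The total number of factors $u_j,v_j$ in $\sigma$ is even, so we end with a nonzero multiple of $\sigma\mathsf h$. Thus $\mathsf h$ lies in the $k$-span of the image of $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
By Lemma~\ref{lem:nonzero}, choose $\xi_0\in H_1(Y;\Z)$ such that $\psi(\xi_0)$ has nonzero diagonal part. The class $\xi=\sum_{i=0}^7g^i\xi_0$ is fixed by $g$, and $\psi(\xi)$ is $8$ times that diagonal part. So $\psi(\xi)\ne0$, and Lemma~\ref{lem:kills} gives (i).

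For (ii), the loop $a_1$ lifts to $Z=Y/\langle g\rangle$, so the index is finite by Corollary~\ref{cor:nonreg}(i). By (i), $g$ fixes a nonzero vector of $H_1(Y;\F_p)/\Hp(Y;\F_p)$. Since the order of $g$ is prime to $p$, the coinvariants are nonzero too. By \eqref{eq:coinv}, $\Hp(Z;\F_p)\ne H_1(Z;\F_p)$, so $p$ divides the index.
\end{proof}

\end{document}
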